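\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\newenvironment{para}[1]{\par\medskip\noindent\refstepcounter{lemma}%
\textbf{\thelemma\ #1.}\ \ignorespaces}{\par\medskip}
\newcommand{\E}{\mathscr E}
\newcommand{\C}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\newcommand{\V}{\mathscr V}
\newcommand{\M}{\mathscr M}
\newcommand{\Sp}{\mathscr S}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\el}{\T_{\mathrm{el}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lax}{\mathbf{Lax}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\PolyEnd}{\mathbf{PolyEnd}}
\newcommand{\PolyMnd}{\mathbf{PolyMnd}}
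\newcommand{\PrSh}{\mathbf{PrSh}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\yo}{\mathbf y}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title{Polynomial monads and wellfounded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nerve theorem for polynomial monads of arbitrary arity in any
locally cartesian closed $\infty$-category with disjoint finite sums. In the
first part we define wellfounded trees in such a category and construct the
free monads on them, without assuming $W$-types or any infinite colimits. In
the second part we show that polynomial monads embed fully faithfully into
presheaves on these trees, and that the image consists of the Segal presheaves
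whose colours and operations are representable. The finitary theorems of Kock
for sets and of Gepner, Haugseng and Kock for spaces are special cases. A
version with level trees holds in every $\infty$-category with finite limits.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and preliminaries}
\setcounter{subsection}{-1}
\subsection{Introduction}

Small categories are the simplicial sets satisfying the Segal condition.
Passing from linear orders to trees, Kock \cite{Kock} obtained the
corresponding description of finitary polynomial monads in sets. They embed
fully faithfully into presheaves on the dendroidal category, and the image
consists of the Segal presheaves whose underlying collection is flat, which
means that the symmetric groups act freely. Gepner, Haugseng and Kock
\cite{GHK} then proved that over spaces the flatness condition disappears:
polynomial monads whose arities are finite sets are the same as dendroidal
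Segal spaces.

Both theorems fix the ambient category and require finite arities, and both
papers suggest that these restrictions are inessential. Wellfounded trees and
locally cartesian closed categories are proposed in \cite[\S0.0]{Kock}.
Non-discrete arities, $\infty$-toposes and locally cartesian closed
$\infty$-categories are proposed in \cite[\S1 and \S2.1]{GHK}. We remove both
restrictions from the nerve theorem.

\begin{thm*}
Let $\E$ be a locally cartesian closed $\infty$-category with disjoint finite
sums. Every wellfounded forest in $\E$ generates a free polynomial monad. If
$\Omega$ is the full subcategory of these monads, the nerve functor
\[ N:\PolyMnd(\E)\longrightarrow\PrSh(\Omega) \]
is fully faithful. Its essential image consists of the Segal presheaves whose
colours and whose operations are each represented by an object of $\E$.
\end{thm*}

Ordinary categories are included. There is no bound on the arities, and $\E$
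need not have $W$-types, a natural numbers object or a subobject classifier.
The precise statement (\ref{main}) also allows one to prescribe a class of
arities and to restrict the objects of roots to a dense subcategory. In that
form it specialises to the two theorems above, and the representability
condition becomes flatness in the first case and a size condition in the
second.

The proofs in \cite{Kock} and \cite{GHK} follow Weber's theory of monads with
arities \cite{Weber07}, applied to the free-monad monad on polynomial
endofunctors. (For later forms of this theory see \cite{BMW,CH,HM}.) In our
generality that monad need not exist. Two observations take its place. The free
monad on a \emph{tree} can be cut out of an exponential, so it exists anyway.
And the iterates of a polynomial endofunctor are already described by level
trees, which is enough to construct the required colimits of monads.

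\begin{para}{Overview of Part 1: trees and their free monads}
We keep Kock's idea that a tree is a polynomial endofunctor, and replace
finiteness by two recursion principles, one starting from the roots and one
from the leaves (\ref{wf}). The first yields the object of descendants of an
edge (\ref{desc}). The second yields the object of subtrees (\ref{sub}), and
shows that subtrees are the operations of the free monad (\ref{free}). The last
step uses an $\infty$-categorical form (\ref{kelly}) of Kelly's principle that
algebraically free monoids are free \cite{Kelly}. In the presence of $W$-types,
free polynomial monads in ordinary categories were constructed by Gambino and
Kock \cite{GK}.
\end{para}

\begin{para}{Overview of Part 2: polynomial monads in terms of trees}
We first characterise polynomial endofunctors among presheaves on elementary
trees (\ref{coll}). We then show that a colimit of endofunctors which is
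preserved by the nerve is also preserved by every power $P\mapsto P^{\circ n}$
(\ref{absolute}), and therefore lifts to monads. The nerve theorem follows by
the argument underlying the relative monadicity theorem of Diers and Lee; see
Arkor and McDermott \cite{AM1,AM2} for that theorem and its relation to nerves.
Level trees go back to Barwick \cite{Barwick}; they are compared with
dendroidal trees in \cite{CHH} and used for general algebraic patterns in
\cite{BLR}. The final section treats sets, spaces, $\infty$-toposes, and
categories having only finite limits.
\end{para}

\noindent\textbf{A note on scope.} We do not extend the factorisation systems
on trees studied in \cite[\S1.3]{Kock}, as the proof has no use for them. All
transformations between polynomial functors are cartesian, as in \cite{Kock}
and \cite{GHK}, unless stated otherwise.

\subsection{Polynomial functors}

\begin{para}{Notation}
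From now on `category' means $\infty$-category. Presheaves take values in the
category $\Sp$ of spaces of a universe large enough to contain the categories
under discussion, and $\yo$ is the Yoneda embedding. The colimit of a family of
spaces indexed by a space is written $\sum$. In this section $\E$ is any
category with finite limits. A map is \emph{exponentiable} if pullback along
each of its base changes has a right adjoint.
\end{para}

\begin{para}{Polynomial functors}
Already in ordinary categories, diagrams represent only the strong, or fibred,
transformations between polynomial functors \cite{GK,KK}. We therefore work
with \emph{indexed categories}, that is, functors $\E\op\to\Cat$. For $I\in\E$
put $\EE_I(\Gamma)=\E_{/\Gamma\times I}$. This is the slice of $\EE_1$ over
$I$, so it is functorial in $I$ by means of the functors $f_!$.

A \emph{polynomial} $P$ from $I$ to $J$ is a diagram
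\[ I\xleftarrow{\ s\ }P^2\xrightarrow{\ p\ }P^1\xrightarrow{\ t\ }J \]
with $p$ exponentiable. It defines an indexed functor
$t_!p_*s^*:\EE_I\to\EE_J$, also denoted $P$, and indexed functors equivalent to
these are called polynomial. We write $P_\Gamma$ for the component at $\Gamma$,
and $PY$ for the value at $Y\in\E_{/I}$.

Regard a map $j:\Gamma\to J$ as an object of $\EE_J(\Gamma)$ by taking its
graph. An \emph{element} of $P$ at stage $\Gamma$ is a triple $(j,X,x)$ with
$X\in\EE_I(\Gamma)$ and $x:j\to P_\Gamma X$. By adjunction,
\begin{equation}\label{elements}
\Map(j,P_\Gamma X)\simeq\sum_{b:\Gamma\to P^1,\ tb\simeq j}
\Map_{/\Gamma\times I}(b^*P^2,X).
\end{equation}
The element is \emph{generic} if the corresponding map $b^*P^2\to X$ is
invertible. Generic elements form a presheaf $\Gen_P\simeq\yo P^1$ on $\E$. The
universal one lives at stage $P^1$ and has $j=t$ and $X=P^2$.
\end{para}

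The next lemma is the indexed form of the representation theorem for containers
\cite{AAG,GK}; for spaces see \cite{GHK,Chen}.

\begin{lemma}\label{yoneda}
Let $P,R:\EE_I\to\EE_J$ be indexed functors, with $P$ polynomial. Evaluation at
the universal generic element is an equivalence
\[ \Nat(P,R)\simeq\Map(t,R_{P^1}(P^2)), \]
where $\Nat$ is the space of all indexed transformations. If $R$ is polynomial,
a transformation is cartesian if and only if the corresponding element is
generic, and it then preserves all generic elements.
\end{lemma}

\begin{proof}
Let $\mathscr D\to\E\op$ be the cocartesian fibration classified by $\EE_I$. A
map $(\Gamma,X)\to(\Gamma',X')$ in $\mathscr D$ consists of maps
$u:\Gamma'\to\Gamma$ and $u^*X\to X'$. The category of indexed functors from
$\EE_I$ to $\Gamma\mapsto\PrSh(\E_{/\Gamma})$ is equivalent to
$\Fun(\mathscr D,\Sp)$, by evaluation at terminal objects (\cite{BDGNS}; see
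also \cite[2.1.16]{Hilman}). The Yoneda embedding places $\EE_1$ fully
faithfully in this indexed category, and $\EE_J$ is a slice of $\EE_1$. Hence
\[ R\longmapsto\widetilde R,\qquad
\widetilde R(\Gamma,X)=\sum_{j:\Gamma\to J}\Map(j,R_\Gamma X), \]
is a fully faithful functor into the slice of $\Fun(\mathscr D,\Sp)$ over
$(\Gamma,X)\mapsto\Map(\Gamma,J)$. By \eqref{elements}, $\widetilde P$ is
corepresented by $(P^1,P^2)$. The first claim is now the Yoneda lemma in
$\mathscr D$.

If $R$ is polynomial, a transformation thus amounts to maps $u:P^1\to R^1$ over
$J$ and $v:u^*R^2\to P^2$ over $P^1\times I$. On the summand of
\eqref{elements} indexed by $b$ it acts by precomposition with $b^*v$. It is
cartesian exactly when all these maps are equivalences, that is, when $v$ is
invertible. The last claim follows by base change.
\end{proof}

Polynomial functors preserve pullbacks. Applying \eqref{elements} twice shows
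that $\widetilde{PQ}$ is corepresentable, so they are also closed under
composition, with the usual formula
\begin{equation}\label{composite}
(PQ)^1=P(Q^1),\qquad
(PQ)^2=\bigl((PQ)^1\times_{P^1}P^2\bigr)\times_{Q^1}Q^2 .
\end{equation}

\begin{para}{The double category of polynomial functors}
Let $\Lax_n$ be the full subcategory of $\Cat_{/[n]\op}$ on the cartesian
fibrations. Its objects are strings of $n$ functors. A morphism $P\to Q$ in
$\Lax_1$ consists of functors $f,g$ and a transformation $gP\Rightarrow Qf$.
Base change makes $\Lax_\bullet$ a simplicial category. It satisfies the Segal
condition, because a cartesian fibration over $[n]\op$ is exponentiable, and so
is glued from its restrictions to the edges. This is the double category of
colax squares; compare \cite[Appendix A]{GHK}.

Let $\mathbb S_n\subset\Fun(\E\op,\Lax_n)$ be the full subcategory of functors
whose transition maps preserve cartesian arrows. Then $\mathbb S_\bullet$ is
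the double category of indexed categories, indexed functors and colax squares.
Define $\Poly_n$ to be the subcategory of
$\mathbb S_n\times_{\mathbb S_0^{n+1}}\E^{n+1}$ whose objects are strings of
polynomial functors $\EE_{I_0}\to\dots\to\EE_{I_n}$, and whose morphisms are
strings of \emph{cartesian} transformations $g_!P\Rightarrow Qf_!$. Since
polynomial functors compose and preserve pullbacks, $\Poly_\bullet$ is a double
category, with $\Poly_0=\E$.
\end{para}

\begin{prop}\label{diagrams}
The category $\Poly_1$ is equivalent, over $\E\times\E$, to the category of
polynomials and diagrams
\[
\begin{array}{ccccccc}
I&\longleftarrow&P^2&\longrightarrow&P^1&\longrightarrow&J\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
I'&\longleftarrow&Q^2&\longrightarrow&Q^1&\longrightarrow&J'
\end{array}
\]
whose middle square is a pullback.
\end{prop}

\begin{proof}
The category of such diagrams is that of triples $(I,J,B)$ equipped with a map
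of presheaves $\yo B\to\yo J\times\EE_I^{\simeq}$ classifying an exponentiable
map. Here $\EE_I^\simeq$ is the fibrewise maximal subgroupoid.

An element of $P$ at stage $\Gamma$ is a section of the fibration over $[1]\op$
classified by $P_\Gamma$, so elements are functorial in $\Gamma$ and in
$P\in\Poly_1$. By \eqref{elements}, an element of $g_!P$ is generic if and only
if it is so for $P$, and an element of $Qf_!$ is generic if and only if it is
so for $Q$. By \ref{yoneda}, morphisms in $\Poly_1$ therefore preserve generic
elements. We obtain a functor
\[ P\longmapsto(\Gen_P\to\yo J\times\EE_I^\simeq) \]
to the category of diagrams, and it is essentially surjective. By \ref{yoneda}
again, the space of cartesian transformations $g_!P\Rightarrow Qf_!$ is the
space of generic elements $gt\to Q_{P^1}(f_!P^2)$. This is the space of maps of
diagrams over $(f,g)$.
\end{proof}

\begin{para}{Subcategories}\label{subcat}
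Suppose $\E_0\subset\E$ is full and closed under finite limits, and that the
exponentiable maps of $\E_0$ remain exponentiable in $\E$ with the same
dependent products. Consider the full double subcategory of $\Poly_\bullet(\E)$
on the polynomials of $\E_0$. Restricting the stages and the arguments to
$\E_0$ maps it to $\Poly_\bullet(\E_0)$, and by \ref{diagrams} this is an
equivalence. This applies to sets inside spaces, and to any Yoneda embedding.
\end{para}

\subsection{Polynomial monads}

\begin{para}{Definition}
Let $\mathscr P\to\Delta\op$ be the cocartesian fibration classified by
$\Poly_\bullet$. The category $\PolyMnd$ of \emph{polynomial monads} is the
category of monads in this double category: sections of $\mathscr P$ which are
cocartesian over the inert maps (the inclusions of subintervals). Put
$\PolyEnd=\Poly_1\times_{\E\times\E}\E$, and write $P^0$ for the object of
\emph{colours} of $P\in\PolyEnd$. Restriction to $[0]\rightrightarrows[1]$
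gives the forgetful functor
\[ U:\PolyMnd\to\PolyEnd. \]
The value of a monad $M$ at $[n]$ is the string $(UM,\dots,UM)$, naturally in
$M$. In particular $U$ is conservative. The fibre $\V_I$ of $\PolyEnd$ over $I$
is monoidal under composition, and the fibre of $\PolyMnd$ is $\Alg(\V_I)$.
\end{para}

We use two facts about relative colimits, and the dual of the second.
\begin{itemize}
\item[(R1)] A cocone in a fibre of a cocartesian fibration is a relative
colimit if its image under every transport functor is a colimit
\cite[4.3.1.10]{HTT}.
\item[(R2)] Let $q:\mathscr A\to\mathscr B$ be a functor. Take a diagram in
$\Fun(\mathscr D,\mathscr A)$ and a cocone on its image in
$\Fun(\mathscr D,\mathscr B)$. If at every object of $\mathscr D$ the cocone
lifts to a $q$-colimit, these lifts assemble to a colimit relative to
$\Fun(\mathscr D,q)$ \cite[3.2.2.9]{HA}.
\end{itemize}

\begin{lemma}\label{basechange}
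The functors from $\PolyMnd$ and $\PolyEnd$ to $\E$ are cartesian fibrations,
and $U$ preserves cartesian arrows.
\end{lemma}

\begin{proof}
By \ref{diagrams}, $\Poly_1\to\E\times\E$ is a cartesian fibration: the
pullback of $Q$ along $f:I\to I'$ and $g:J\to J'$ has object of operations
$J\times_{J'}Q(I)$. Hence $\Poly_n\to\E^{n+1}$ is one too, with componentwise
cartesian arrows. These functors form a map $q:\mathscr P\to\mathscr Q$ of
cocartesian fibrations over $\Delta\op$. As $q$ preserves cocartesian arrows,
an arrow which is cartesian in a fibre is $q$-cartesian.

The sections of $\mathscr Q$ that are cocartesian over inert maps form the
category $\E$. Given a monad $M$ and a map $f$ to its object of colours, the
dual of (R2), applied to a one-object diagram, assembles the pointwise lifts of
$f$ into a cartesian arrow of sections $f^*M\to M$. Inert restrictions preserve
componentwise cartesian arrows, so $f^*M$ is a monad.
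\end{proof}

\begin{prop}\label{create}
Let $\E$ be locally cartesian closed. Let $(M_k)$ be a diagram in $\PolyMnd$,
put $P_k=UM_k$, and let $P_k\to P$ be a cocone in $\PolyEnd$. Suppose that
\[ (P_k^{\circ n})^1\longrightarrow(P^{\circ n})^1 \]
is a colimit cocone in $\E$ for every $n\ge0$. Then $P_k\to P$ is a colimit,
and it lifts to a colimit cocone $M_k\to M$ in $\PolyMnd$.
\end{prop}

\begin{proof}
First let $Q_k\to Q$ be a cocone in $\Poly_1$ which is a colimit on sources,
targets and operations. Colimits in $\E$ are stable under pullback, so
$Q^2=\colim Q_k^2$ as well, and the cocone is a colimit of diagrams. A map of
diagrams $Q\to Q'$ has cartesian middle square as soon as its restrictions to
the $Q_k$ do. Indeed $Q^2\to Q^1\times_{Q'^1}Q'^2$ is the colimit of its
pullbacks to the $Q_k^1$. Thus $Q_k\to Q$ is a colimit in $\Poly_1$.

The case $n=0$ of the hypothesis says $P^0=\colim P_k^0$. It follows that
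$P_k^{\circ n}\to P^{\circ n}$ is a colimit in $\Poly_1$ for every $n$, and
that $P_k\to P$ is a colimit in $\PolyEnd$.

Now consider the cocone $(P_k,\dots,P_k)\to(P,\dots,P)$ in $\Poly_n$. Any
simplicial operator takes it to a string of cocones of the form
$P_k^{\circ r}\to P^{\circ r}$. Such a string is a colimit in
$\Poly_m\simeq\Poly_1\times_\E\dots\times_\E\Poly_1$, since its projections to
each $\Poly_1$ and each $\E$ are colimits. By (R1) and (R2), the $M_k$ have a
colimit $M$ among all sections of $\mathscr P$, given at $[n]$ by this cocone.
For an inert map, the corresponding structure map of $M$ compares two colimits
of equivalent diagrams, so it is invertible. Hence $M$ is a monad, and it has
the required properties.
\end{proof}

\section{Trees and their free monads}
\setcounter{subsection}{-1}

Until \ref{lex}, the category $\E$ is locally cartesian closed and has disjoint
finite sums. We write objects of $\E_{/I}$ as families $Y(x)$ indexed by
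generalised elements $x$ of $I$. The symbols $\sum$, $\prod$ and $(x=y)$ denote
dependent sums, dependent products and the diagonal. For a subobject
$S\subset I$, the corresponding family is written $[x\in S]$. Case distinctions
are made only along sum decompositions.

\subsection{Wellfounded forests}

\begin{para}{Definition of forest}\label{wf}
A \emph{forest} is a polynomial endofunctor
\[ T^0\xleftarrow{\ s\ }T^2\xrightarrow{\ p\ }T^1\xrightarrow{\ t\ }T^0 \]
in which $s$ and $t$ are inclusions of summands. We call $T^0$ the object of
\emph{edges} and regard $T^1$ and $T^2$ as subobjects of it. Their complements
are the \emph{leaves} and the \emph{roots}, respectively. The map $\sigma=tp$
sends an edge that is not a root to its parent, and its fibre $\ch(y)$ is the
object of children of $y$.

The endofunctors $\rho=s_*\sigma^*$ and $\chi=\sigma_*s^*$ of $\E_{/T^0}$ are
given by
\[
(\rho Y)(x)=\begin{cases}1&\text{if $x$ is a root,}\\ Y(\sigma x)&\text{otherwise,}\end{cases}
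\qquad(\chi Y)(y)=\prod_{z\in\ch(y)}Y(z).
\]
The forest is \emph{wellfounded} if the terminal object is an initial algebra
for both $\rho$ and $\chi$. It is a \emph{tree} if moreover its object of roots
is terminal.

Thus for any map $\rho Y\to Y$ or $\chi Y\to Y$, the space of compatible
sections of $Y$ is contractible. We refer to this as $\rho$- or
$\chi$-\emph{recursion}, and as \emph{induction} when $Y$ is a subobject of
$T^0$. (Expressing wellfoundedness by recursion is classical; see
\cite[\S6.3]{Taylor}.)
\end{para}

\begin{para}{Examples}\label{settrees}
In sets, the condition on $\rho$ says that every edge reaches a root after
finitely many applications of $\sigma$. The condition on $\chi$ says that there
is no infinite sequence of edges each of which is a child of the preceding one.
Necessity follows by induction. For sufficiency, a compatible section is
determined successively on the edges of each height, respectively of each
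ordinal rank. In particular the finite trees are those of \cite[\S1.0]{Kock}.

The same argument applies in spaces, with connected components of edges in
place of edges. A tree in spaces is therefore a tower
$1=T_0\leftarrow T_1\leftarrow\cdots$ with no infinite compatible sequence of
components, in which some of the childless components are declared to be
leaves.
\end{para}

\begin{para}{Level forests}
A chain $A_\bullet=(A_n\to\dots\to A_0)$ in $\E$ defines the \emph{level
forest} $L(A_\bullet)$:
\[ \sum_{i=0}^nA_i\longleftarrow\sum_{i=1}^nA_i\longrightarrow
\sum_{i=0}^{n-1}A_i\longrightarrow\sum_{i=0}^nA_i . \]
It is wellfounded, since $\rho Y$ at level $i$ depends only on $Y$ at level
$i-1$, and $\chi Y$ only on $Y$ at level $i+1$. For $n=0$ we get the
\emph{trivial} forest $\eta_\Gamma$, and for $n=1$ the \emph{corolla}
$c_{A\to\Gamma}$.

For $P\in\PolyEnd$ we have $\Map(\eta_\Gamma,P)=\Map(\Gamma,P^0)$, while
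$\Map(c_{A\to\Gamma},P)$ is the space of pullback squares from $A\to\Gamma$ to
$P^2\to P^1$. A square out of a finite sum of maps is a pullback if and only if
its restrictions to the summands are. Hence, for $n\ge1$ and with
$c_i=c_{A_i\to A_{i-1}}$,
\begin{equation}\label{level}
\Map(L(A_\bullet),P)\simeq\Map(c_1,P)\times_{\Map(A_1,P^0)}\dots
\times_{\Map(A_{n-1},P^0)}\Map(c_n,P).
\end{equation}
\end{para}

\subsection{Subtrees}

Fix a wellfounded forest $T$, and put $I=T^0$. The descendants of an edge, and
its subtrees, satisfy evident recursive equations. Our recursion principles
produce only sections of given families, so families solving these equations
have to be constructed.

\begin{lemma}\label{desc}
There is a family $D_y$, for $y\in I$, of objects over $I$, with equivalences
over $I$
\[ D_y\simeq1+\sum_{z\in\ch(y)}D_z , \]
where the summand $1$ maps to $y$.
\end{lemma}

\begin{proof}
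Define $\ell:I\times I\to2$ by $\rho$-recursion on the first variable:
$\ell(x,y)$ is true if $x$ is a root, and otherwise
\[ \ell(x,y)\iff y\in T^2\text{ and }\ell(\sigma x,\sigma y). \]
Informally, the height of $x$ is at most that of $y$. The following hold by
$\rho$-induction on $x$:
\begin{itemize}
\item[(a)] $\ell(x,x)$ is true.
\item[(b)] If $x\in T^2$, then $\ell(x,\sigma x)$ is false.
\item[(c)] If $x\in T^2$, then $\ell(x,y)$ implies $\ell(\sigma x,y)$ for all
$y$.
\end{itemize}
The first two are immediate. In (c) we know $y\in T^2$ and
$\ell(\sigma x,\sigma y)$. If $\sigma x$ is a root there is nothing to prove.
Otherwise the induction hypothesis gives $\ell(\sigma^2x,\sigma y)$, which is
$\ell(\sigma x,y)$.

Next define $a:I\times I\to I$ by $\rho$-recursion, putting $a(x,y)=x$ if
$\ell(x,y)$ holds and $a(x,y)=a(\sigma x,y)$ if not. Let $D(x,y)$ be the family
$(a(x,y)=y)$. We claim that
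\begin{equation}\label{rootward}
D(x,y)\simeq(x=y)+[x\in T^2]\times D(\sigma x,y).
\end{equation}
If $\ell(x,y)$ fails, then $x\in T^2$ and $D(x,y)\simeq D(\sigma x,y)$, and the
first summand is empty by (a). If $\ell(x,y)$ holds, then $D(x,y)\simeq(x=y)$.
In that case, for $x\in T^2$, (c) gives $D(\sigma x,y)\simeq(\sigma x=y)$,
which is empty by (b). This proves the claim.

Put $D'(x,y)=(x=y)+\sum_{z\in\ch(y)}D(x,z)$. Substituting \eqref{rootward} in
the sum gives
\begin{align*}
D'(x,y)&\simeq(x=y)+[x\in T^2]\times
\Bigl((\sigma x=y)+\sum_{z\in\ch(y)}D(\sigma x,z)\Bigr)\\
&=(x=y)+[x\in T^2]\times D'(\sigma x,y).
\end{align*}
So $D$ and $D'$ satisfy the same equation. Write $\operatorname{Eq}(-,-)$ for
the object of equivalences, which exists in any locally cartesian closed
category \cite{GeK}. The family
$x\mapsto\prod_y\operatorname{Eq}(D(x,y),D'(x,y))$ is then a $\rho$-algebra, so
it has a section, and $D\simeq D'$. Take $D_y=\sum_xD(x,y)$.
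\end{proof}

Sums of polynomials in $\V_I$ are coproducts, and they represent the pointwise
sums of functors. Let $\Phi:\V_I\to\V_I$ be the functor $\Phi Z=\Id+TZ$.

\begin{prop}\label{sub}
There is a polynomial $W\in\V_I$ with $\Phi W\simeq W$.
\end{prop}

\begin{proof}
We encode a subtree with root $y$ by labelling the descendants of $y$. Put
$3=\{\mathsf{node},\mathsf{leaf},\mathsf{out}\}$ and $K_y=3^{D_y}$. This object
is $0$-truncated, and by \ref{desc}
\[ K_y\simeq3\times\prod_{z\in\ch(y)}K_z . \]
Let $e_y\in K_y$ have first coordinate $\mathsf{leaf}$ and be constantly
$\mathsf{out}$ elsewhere. Define $\nu_y:K_y\to K_y$ by $\chi$-recursion:
\[
\nu_y(c,(k_z))=\begin{cases}
(\mathsf{node},(\nu_zk_z))&\text{if $c=\mathsf{node}$ and $y\in T^1$,}\\
e_y&\text{otherwise.}\end{cases}
\]
Let $W^1_y\subset K_y$ be the equaliser of $\nu_y$ and the identity. For
$k\in W^1_y$ let $W^2_k\subset D_y$ be the inverse image of $\mathsf{leaf}$
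under $k$. With its map to $I$, this defines a polynomial $W$. The two cases in
the definition of $\nu$ give
\[ W^1_y\simeq1+[y\in T^1]\times\prod_{z\in\ch(y)}W^1_z . \]
Over the first summand $W^2$ is the single edge $y$. Over the second it is
$\sum_zW^2_{k_z}$. By \eqref{composite} this says $W\simeq\Id+TW$.
\end{proof}

For a finite tree, $W^1$ and $W^2$ are the sets of subtrees and of subtrees
with a marked leaf, as in \cite[\S1.2]{Kock}.

\subsection{The free monad on a forest}

Let $\V$ be a monoidal category and $P\in\V$. For a category $\M$ left tensored
over $\V$, write $\Act(\M)$ for the category of pairs $(X,\,P\otimes X\to X)$.
Its mapping spaces are the equalisers of
\[ \Map(X,X')\rightrightarrows\Map(P\otimes X,X'). \]
Given $w:P\otimes W\to W$ and $e:\mathbf 1\to W$ in $\V$, call $(W,w,e)$
\emph{free on $\M$} if restriction along $e\otimes A$ is an equivalence
\[ \Map_{\Act(\M)}(W\otimes A,X)\simeq\Map_\M(A,X) \]
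for all $A\in\M$ and $X\in\Act(\M)$.

We recall two results. First, suppose an object $x$ of a tensored category has
an endomorphism object $E$. Then $E$ is an algebra acting on $x$, and actions
of any algebra on $x$ are classified by algebra maps to $E$
\cite[\S4.7.1]{HA}. Second, a functor between monadic categories over a common
base is an equivalence if it preserves free objects
\cite[4.7.3.5 and 4.7.3.16]{HA}.

\begin{lemma}\label{kelly}
If $(W,w,e)$ is free on $\V$, then $W$ underlies the free algebra on $P$.
\end{lemma}

\begin{proof}
The category $\Act(\V)$ is right tensored over $\V$. By hypothesis there is a
map $m:(W,w)\otimes W\to(W,w)$ in it with $m\circ(e\otimes W)\simeq\mathrm{id}$,
and $m$ exhibits $W$ as the endomorphism object of $(W,w)$. So $W$ is an
algebra, and $(W,w)$ is a right $W$-module in $\Act(\V)$. The underlying right
module in $\V$ is free on the generator $e$. Since $w$ is a map of right
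modules, it is left multiplication by a map $i:P\to W$.

Let $M$ be any algebra and $\M=\mathrm{RMod}_M(\V)$, which is left tensored
over $\V$. We claim that $(W,w,e)$ is free on $\M$. For a free module
$A=A_0\otimes M$ we have
\[ \Map_\M(Z\otimes A,X)\simeq\Map_\V(Z\otimes A_0,X) \]
for all $Z\in\V$, so the condition reduces to the hypothesis. A general $A$ is
the colimit of its bar resolution by free modules. The resolution splits in
$\V$, so this colimit is preserved by each functor $Z\otimes-$. Both sides of
the condition therefore turn it into a limit, and the claim follows.

Restriction along $i$ is a functor $\mathrm{LMod}_W(\M)\to\Act(\M)$ over $\M$,
and by the claim it preserves free objects. Both categories are monadic over
$\M$: the forgetful functors are conservative right adjoints which create
colimits of split simplicial objects. Hence restriction is an equivalence.

Take fibres over $M\in\M$. The endomorphism object of $M$ is the algebra $M$,
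so the equivalence becomes
\[ \Map_{\Alg(\V)}(W,M)\xrightarrow{\ \sim\ }\Map_\M(P\otimes M,M)
\simeq\Map_\V(P,M), \]
given by restriction along $i$.
\end{proof}

\begin{thm}\label{free}
For every wellfounded forest $T$ there is a polynomial monad $\overline T$ with
a map $T\to U\overline T$ inducing
\[ \Map(\overline T,M)\simeq\Map(T,UM) \]
for all $M\in\PolyMnd$. Its underlying endofunctor is the polynomial $W$ of
\ref{sub}, and $W$ is an initial $\Phi$-algebra.
\end{thm}

\begin{proof}
The equivalence $\Phi W\simeq W$ has components $e:\Id\to W$ and $w:TW\to W$.
We show that $(W,w,e)$ is free on $\V_I$. Fix maps $\xi:TX\to X$ and
$\alpha:A\to X$ in $\V_I$. Since $(\Phi Z)A\simeq A+TZA$, we must show that the
equaliser of
\begin{equation}\label{equaliser}
\Map(WA,X)\rightrightarrows\Map((\Phi W)A,X)
\end{equation}
is contractible. Here the first map comes from $\Phi W\simeq W$, and the second
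is $g\mapsto(\alpha,\xi\circ Tg)$.

By \ref{diagrams} we have $(\V_I)_{/Z}\simeq\E_{/Z^1}$ for each $Z$. For
$Y\in\E_{/I}$, let $Y\cdot Z\to Z$ correspond to $Y\times_IZ^1\to Z^1$. As this
transformation is cartesian, $(Y\cdot Z)A\simeq Y\cdot(ZA)$. The presheaf
$H(Y)=\Map(Y\cdot(WA),X)$ on $\E_{/I}$ is represented by the family
\[ y\longmapsto\prod_{b\in(WA)^1_y}\ \sum_{c\in X^1_y}\ \prod_{x\in I}
\operatorname{Eq}\bigl((WA)^2_{b,x},X^2_{c,x}\bigr), \]
which we also denote by $H$.

We have $TY\simeq T^1\times_I\chi Y$, and $\chi$ preserves products. The
projection $\chi Y\to I$ and the equivalence
$\chi Y\times_IT(W^1)\simeq T(Y\times_IW^1)$ therefore define a map
\[ \chi Y\cdot\Phi W\longrightarrow\Phi(Y\cdot W) \]
over $\Phi W$, natural in $Y$. Given $g\in H(Y)$, form the map
$(\alpha,\xi\circ Tg):\Phi(Y\cdot W)A\to X$ and restrict it to
$(\chi Y\cdot\Phi W)A\simeq(\chi Y\cdot W)A$. This defines a natural
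transformation $H(Y)\to H(\chi Y)$. By the Yoneda lemma it is induced by an
algebra structure $\chi H\to H$.

For terminal $Y$ this transformation is the second map in \eqref{equaliser}.
The equaliser is thus the space of $\chi$-algebra maps from the terminal object
to $H$. It is contractible because $T$ is wellfounded.

The case $A=\Id$ says that $W$ is an initial $\Phi$-algebra. By \ref{kelly},
$W$ underlies the free algebra $\overline T$ on $T$ in $\V_I$. Finally, by
\ref{basechange}, the fibre of $\Map(\overline T,M)\to\Map(T,UM)$ over a map of
colours $f$ is
\[ \Map_{\Alg(\V_I)}(\overline T,f^*M)\longrightarrow\Map_{\V_I}(T,Uf^*M), \]
which is an equivalence.
\end{proof}

\section{Polynomial monads in terms of trees}
\setcounter{subsection}{-1}

\subsection{Arities and elementary forests}

\begin{para}{Setting}\label{setting}
Fix a dense full subcategory $\C\subset\E$ containing no initial object. Thus
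the restricted Yoneda functor $h:\E\to\PrSh(\C)$ is fully faithful. Fix also a
class $\F$ of maps, the \emph{arities}, and let $\FF(B)$ be the space of maps
in $\F$ with codomain $B$. We assume:
\begin{itemize}
\item[(F1)] $\F$ contains the equivalences and is closed under composition,
base change and binary sums of maps.
\item[(F2)] $\FF(B)\to\lim_{\Gamma\in\C_{/B}}\FF(\Gamma)$ is an equivalence for
all $B\in\E$.
\end{itemize}
An \emph{$\F$-polynomial} is one whose middle map lies in $\F$. These define
full subcategories $\PolyEnd_\F$ and $\PolyMnd_\F$.

It is always possible to let $\C$ consist of all non-initial objects and $\F$
of all maps. Density and (F2) then hold because $\C_{/B}$ has a terminal
object, unless $B$ is initial, in which case it is empty.
\end{para}

\begin{para}{Admissible forests}
A \emph{$\C$-chain} is a chain $A_n\to\dots\to A_0$ of maps in $\F$ with
$A_0\in\C$. A full subcategory $\T\subset\PolyEnd$ of wellfounded forests is
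\emph{admissible} if it contains the level forests of all $\C$-chains, and if
$\overline T$ is an $\F$-polynomial for each $T\in\T$. Then $T$ itself is an
$\F$-polynomial, as it maps to $U\overline T$.

When $\F$ consists of all maps, the class of all wellfounded forests is
admissible. For any $\F$, the level forests of $\C$-chains form an admissible
class. Indeed, the part of $W\simeq\Id+LW$ with outputs at level $i$ is built
by sums and composition from identities, from $L$, and from the part at level
$i+1$. So it is an $\F$-polynomial by (F1) and downward induction.
\end{para}

\begin{para}{Colours and operations}
The \emph{elementary} forests are $\eta_\Gamma$ and $c_{A\to\Gamma}$, for
$\Gamma\in\C$ and $A\to\Gamma$ in $\F$. They form a full subcategory $\el$ of
every admissible $\T$. For a presheaf $X$ on $\el$, define presheaves on $\C$
of \emph{colours} and of \emph{operations} by
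\[ X^0(\Gamma)=X(\eta_\Gamma),\qquad
X^1(\Gamma)=\sum_{A\in\FF(\Gamma)}X(c_{A\to\Gamma}). \]
We say that a presheaf on $\C$ is \emph{represented in $\E$} if it lies in the
essential image of $h$.
\end{para}

\begin{prop}\label{coll}
The restricted Yoneda functor $R_0:\PolyEnd_\F\to\PrSh(\el)$ is fully faithful.
Its essential image consists of the $X$ for which $X^0$ and $X^1$ are
represented in $\E$.
\end{prop}

\begin{proof}
The trivial forests in $\el$ form a copy of $\C$. The corollas form the right
fibration over $\C$ classified by $\FF|_\C$. We have
$\Map(\eta_{\Gamma'},c_{A\to\Gamma})=\Map(\Gamma',\Gamma+A)$. There are no maps
from a corolla to a trivial forest, since initial objects are strict and do not
belong to $\C$. A presheaf on $\el$ therefore amounts to a presheaf $X^0$ on
$\C$, a presheaf on corollas, and a natural map
\[ X(c_{A\to\Gamma})\longrightarrow\Map(h(\Gamma+A),X^0). \]
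If $X^0=hI$, the target is $\Map(\Gamma,I)\times\Map(A,I)$.

Let $\FF_I(B)$ be the space of pairs consisting of a map $A\to B$ in $\F$ and a
map $A\to I$. Summing over $A$, we identify the full subcategory of those $X$
with $X^0$ represented in $\E$ with the category of triples
\[ (I,\ X^1,\ X^1\to hI\times\FF_I|_\C). \]
By \ref{diagrams}, $\PolyEnd_\F$ is the category of triples
$(I,B,\yo B\to\yo I\times\FF_I)$, and $R_0$ is restriction to $\C$.

It remains to see that $\FF_I(B)\to\lim_{\Gamma\in\C_{/B}}\FF_I(\Gamma)$ is an
equivalence. It lies over the equivalence (F2). On the fibres over $A\to B$ it
is
\[ \Map(A,I)\longrightarrow\lim_{\Gamma\in\C_{/B}}\Map(\Gamma\times_BA,I). \]
This is an equivalence because $B=\colim_{\C_{/B}}\Gamma$ by density, and
colimits are stable under pullback.
\end{proof}

\begin{para}{The Segal condition}
Fix an admissible $\T$. A presheaf $X$ on $\T$ is \emph{Segal} if
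\[ X(T)\longrightarrow\lim_{e\in(\el)_{/T}}X(e) \]
is an equivalence for each $T\in\T$. In other words, $X$ is the right Kan
extension of its restriction to $\el$.
\end{para}

\begin{cor}\label{nerve0}
The nerve $N_0:\PolyEnd_\F\to\PrSh(\T)$ is fully faithful. Its essential image
consists of the Segal presheaves $X$ for which $X^0$ and $X^1$ are represented
in $\E$.
\end{cor}

\begin{proof}
By \ref{coll} we have $\Map(T,P)\simeq\Map(R_0T,R_0P)$. So $N_0$ is the
composite of $R_0$ with right Kan extension along $\el\subset\T$, which is a
fully faithful functor onto the Segal presheaves.
\end{proof}

\subsection{Level forests and composition}

\begin{lemma}\label{powers}
For $\Gamma\in\C$ and $n\ge0$ there is an equivalence, natural in
$P\in\PolyEnd_\F$,
\[ \Map(\Gamma,(P^{\circ n})^1)\simeq\sum_{A_\bullet}\Map(L(A_\bullet),P). \]
The sum is over the space of $\C$-chains of length $n$ with $A_0=\Gamma$.
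\end{lemma}

\begin{proof}
For any $B\in\E$ and any $Y\to P^0$, consider the map
\[ \sum_{(j,X,x)\in\Gen_P(B)}\Map_{/P^0}(X,Y)\longrightarrow\Map(B,PY),
\qquad(x,u)\longmapsto P(u)\circ x. \]
It is an equivalence by \eqref{elements}. It is given by composition in the
fibration over $[1]\op$ classified by $P_B$, so it is natural in $B$ and in the
pair $(P,Y\to P^0)$.

By \ref{diagrams}, the fibre of $\Gen_P(B)\to\FF(B)$ over $A\to B$ is naturally
$\Map(c_{A\to B},P)$. Hence
\[ \Map(B,PY)\simeq\sum_{A\in\FF(B)}
\Map(c_{A\to B},P)\times_{\Map(A,P^0)}\Map(A,Y), \]
compatibly with the projections to $\Map(B,P^0)$. The object $(P^{\circ n})^1$
is obtained by applying $P$ to $P^0$ a total of $n$ times. Apply the formula
$n$ times and use \eqref{level}.
\end{proof}

\begin{prop}\label{absolute}
If $N_0$ sends a cocone $P_k\to P$ in $\PolyEnd_\F$ to a colimit, then
$(P_k^{\circ n})^1\to(P^{\circ n})^1$ is a colimit in $\E$ for every $n\ge0$.
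\end{prop}

\begin{proof}
The level forests in \ref{powers} belong to $\T$, so
$\Map(L(A_\bullet),P)\simeq\colim_k\Map(L(A_\bullet),P_k)$. The indexing space
in \ref{powers} does not depend on $P$, and colimits commute with colimits.
Hence $h$ sends the cocone in question to a colimit. Being fully faithful, $h$
reflects colimits.
\end{proof}

\subsection{The nerve theorem}

Let $\Omega\subset\PolyMnd_\F$ be the full subcategory on the monads
$\overline T$ with $T\in\T$. By \ref{free}, $T\mapsto\overline T$ is an
essentially surjective functor $j:\T\to\Omega$. The nerve functor
\[ N:\PolyMnd_\F\longrightarrow\PrSh(\Omega),\qquad M\longmapsto\Map(-,M), \]
satisfies $j^*N\simeq N_0U$. For a presheaf $X$ on $\Omega$, the Segal
condition and the presheaves $X^0,X^1$ refer to $j^*X$.

\begin{thm}\label{main}
Let $\E$ be locally cartesian closed with disjoint finite sums, let $\C$ and
$\F$ be as in \ref{setting}, and let $\T$ be admissible. Then $N$ is fully
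faithful. For a presheaf $X$ on $\Omega$ the following are equivalent.
\begin{enumerate}
\item $X$ is the nerve of a monad in $\PolyMnd_\F$.
\item $j^*X$ is the nerve of an endofunctor in $\PolyEnd_\F$.
\item $X$ is Segal, and $X^0$ and $X^1$ are represented in $\E$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by \ref{nerve0}.

Suppose $j^*X\simeq N_0P$. Write $X$ as the canonical colimit of representables,
$X=\colim_kNM_k$, where $k$ runs over $\Omega_{/X}$ and $M_k\in\Omega$. The
functor $j^*$ preserves colimits, so
\[ N_0P\simeq\colim_kN_0(UM_k). \]
As $N_0$ is fully faithful, this cocone comes from a cocone $UM_k\to P$ in
$\PolyEnd_\F$. By \ref{absolute} and \ref{create}, the latter is a colimit and
lifts to a colimit cocone $M_k\to M$ in $\PolyMnd$. Since $UM\simeq P$, the
monad $M$ lies in $\PolyMnd_\F$.

The induced map $X\to NM$ becomes invertible under $j^*$. This functor is
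conservative because $j$ is essentially surjective. So $X\simeq NM$, which
proves (1). Moreover, for every $M'\in\PolyMnd_\F$,
\begin{equation}\label{ff}
\Map(M,M')\simeq\lim_k\Map(M_k,M')\simeq\lim_k\Map(NM_k,NM')
\simeq\Map(NM,NM').
\end{equation}

Finally, given $M_0\in\PolyMnd_\F$, apply the construction to $X=NM_0$ and
$P=UM_0$. The tautological cocone $M_k\to M_0$ lifts the cocone $UM_k\to P$, so
the induced map $M\to M_0$ becomes invertible under $U$. It is therefore
invertible, and \eqref{ff} shows that $N$ is fully faithful.
\end{proof}

The theorem of the introduction is the case where $\C$ consists of all
non-initial objects, $\F$ of all maps, and $\T$ of all wellfounded forests.

\subsection{Sets, spaces and other categories}

Call a class of maps $\F$ in an $\infty$-topos \emph{local} if it is stable
under base change and $\FF$ takes small colimits to limits. A local class
satisfies (F2) for every small dense $\C$.

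\begin{lemma}\label{local}
Suppose that $\E$ is an $\infty$-topos and $\F$ is a local class satisfying
\textup{(F1)}. Or suppose that $\E=\Set$ and $\F$ consists of all maps, or of
those with fibres of cardinality less than an infinite regular cardinal. If a
wellfounded forest $T$ is an $\F$-polynomial, then so is $\overline T$.
\end{lemma}

\begin{proof}
Let $B\subset W^1$ be the union of all subobjects over which $W^2\to W^1$ lies
in $\F$. By descent (in sets, by inspection of fibres), the pullback of this
map along $Y\to W^1$ lies in $\F$ if and only if $Y$ maps into $B$. Let $W'$ be
the restriction of $W$ to $B$. By (F1), $\Phi W'$ is an $\F$-polynomial, so
$\Phi W'\to\Phi W\simeq W$ factors through $W'$. Thus $W'$ is a subalgebra of
the initial $\Phi$-algebra, and $W'=W$.
\end{proof}

In these situations we may therefore take for $\T$ all wellfounded
$\F$-forests whose object of roots lies in $\C$. We do so in the next two
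corollaries. When $\C=\{1\}$, the objects of $\T$ are the trees described in
\ref{settrees}, and we abbreviate $c_{A\to1}$ to $c_A$.

\begin{cor}\label{sets}
Polynomial monads in sets, of arbitrary arity, embed fully faithfully into
set-valued presheaves on the category $\Omega$ of wellfounded trees. A presheaf
$X$ is in the essential image if and only if
\begin{enumerate}
\item $X$ is Segal;
\item $\operatorname{Aut}(A)$ acts freely on $X(c_A)$ for every set $A$;
\item $X(c_A)$ is empty for all $A$ of sufficiently large cardinality.
\end{enumerate}
If the arities of monads and trees are required to be smaller than an infinite
regular cardinal $\kappa$, the same holds without \textup{(3)}.
\end{cor}

\begin{proof}
Take $\C=\{1\}$. Then $X^0$ is a set, and $X^1$ is the sum, over isomorphism
classes of arities $A$, of the homotopy quotients of $X(c_A)$ by
$\operatorname{Aut}(A)$. This is discrete exactly when (2) holds. It is small
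exactly when (3) holds, which is automatic if the arities are bounded.
\end{proof}

For $\kappa=\aleph_0$ the trees are finite by K\"onig's lemma, and (2) is
flatness. This is the nerve theorem of \cite[\S\S2.2--2.5]{Kock}.

\begin{cor}\label{topos}
Let $\E$ be an $\infty$-topos, $\C\subset\E$ a small dense full subcategory
without initial objects of $\E$, and $\F$ a local class satisfying
\textup{(F1)}. Then $\PolyMnd_\F$ is equivalent to the category of Segal
presheaves on $\Omega$ for which $X^0$ and $X^1$ lie in $\E\subset\PrSh(\C)$.

Suppose moreover that $\E$ is the category of presheaves of small spaces on
$\C$, and that each $\FF(\Gamma)$ is small. Then $\PolyMnd_\F$ is equivalent to
the category of all Segal presheaves of small spaces on $\Omega$.
\end{cor}

\begin{proof}
The first statement is \ref{main}. In the second, $\el$ is small, and $X^0$ and
$X^1$ lie in $\E$ exactly when $X$ has small values on $\el$. For a Segal
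presheaf all other values are small limits of these.
\end{proof}

\begin{para}{Examples}
Let $\E$ be the category of small spaces and $\C=\{1\}$. If the arities are the
finite sets, the trees are finite, and by \ref{subcat} $\Omega$ is the
dendroidal category. We recover the equivalence of \cite{GHK} between analytic
monads and dendroidal Segal spaces.

The arities may equally be the $\pi$-finite spaces, or the $\kappa$-small
spaces for an uncountable regular cardinal $\kappa$. In each case polynomial
monads are the same as Segal presheaves on the corresponding trees. With no
bound on the arities, one must add only that $X(c_A)$ is empty outside a set of
homotopy types $A$.

If $\C$ is the orbit category of a finite group $G$, one can take for $\F$ the
maps of $G$-spaces whose pullbacks to orbits are finite $G$-sets. The objects
of $\T$ are then the finite forests with a $G$-action that is transitive on
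roots. These are Pereira's $G$-trees \cite{Pereira}.
\end{para}

Finally we drop local cartesian closure and the existence of sums. Polynomials
with an exponentiable middle map, as defined in our preliminaries, were studied
in ordinary categories by Weber \cite{Weber15}.

\begin{cor}\label{lex}
Let $\E_0$ be any category with finite limits. Let $\Omega$ consist of the free
monads, formed in $\PrSh(\E_0)$, on the level forests of chains of
exponentiable maps in $\E_0$. Then $\PolyMnd(\E_0)$ is equivalent to the
category of Segal presheaves $X$ on $\Omega$ for which $X^0$ and $X^1$ are
representable presheaves on $\E_0$.
\end{cor}

\begin{proof}
Take $\E=\PrSh(\E_0)$ and $\C=\E_0$. Let $\F$ consist of the maps whose
pullback to each representable is an exponentiable map of $\E_0$. Condition
(F1) holds because exponentiable maps compose, and because a map from a
representable to a sum factors through a summand. Condition (F2) is descent in
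$\E$. So \ref{main} applies, with $\T$ the class of level forests of
$\C$-chains.

An $\F$-polynomial endofunctor $P$ comes from $\E_0$ exactly when $P^0$ and
$P^1$ are representable. By \ref{subcat}, the monads with this property form
the category $\PolyMnd(\E_0)$.
\end{proof}

\end{document}
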